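\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
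\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
{\Large\bf Elementary Lie groups over local fields\\[2mm]
have construction rank at most three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Elementary groups are the totally disconnected, locally compact, second countable groups obtained from discrete and pro-finite groups by extensions and ascending unions. The construction rank counts the steps required. Gl\"ockner proved that it is finite for elementary $p$-adic Lie groups, with an estimate depending on the group. We show that it is at most~$3$, also for Lie groups over local fields of positive characteristic. The value~$3$ is attained over every totally disconnected local field and in every positive dimension. The bound rests on a theorem about linear representations of arbitrary elementary groups. We also find the optimal bound for elementary groups having a compact open subgroup which is linear over a local field, or of finite rank. For both classes it is~$4$.
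\end{abstract}
{\bf Classification:} primary 22E20; secondary 22D05, 22E35, 20G25\\[3mm]
{\bf Key words:} elementary group, construction rank, decomposition rank, Lie group, local field, positive characteristic, locally linear group, small invariant neighbourhoods

\section{Introduction and statement of results}
A theorem of H.\ Gl\"ockner says that the construction rank $\rk(G)$ of an elementary $p$-adic Lie group~$G$ is finite. More precisely,
\[
\rk(G)\leq 2\ell+4,
\]
where $\ell$ is the derived length of the soluble radical of $G/\ker\Ad_G$ (see \cite[Theorems 1.6 and 1.11]{Gl1}). The number $\ell$ can be arbitrarily large, and the proof uses the Lie theory of characteristic~$0$. We replace the estimate by the best possible constant and remove the restriction on the characteristic.

We abbreviate ``totally disconnected, locally compact'' as t.d.l.c. The following notions are due to Ph.\ Wesolek \cite[3.1]{We1}.

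\begin{defn}\label{defrk}
Write $\cE_0$ for the class consisting of the countable discrete groups and the metrizable pro-finite groups. A second countable t.d.l.c.\ group $G$ belongs to $\cE_{\lambda+1}$ if
\begin{itemize}
\item[(a)] $G/N\in\cE_0$ for some closed normal subgroup $N\in\cE_\lambda$, or
\item[(b)] $G$ is the union of an ascending sequence of open subgroups in $\cE_\lambda$.
\end{itemize}
At limit ordinals one takes the union of the earlier classes. The group $G$ is \emph{elementary} if it lies in some $\cE_\lambda$, and the least such $\lambda$ is its \emph{construction rank} $\rk(G)$.
\end{defn}

Throughout, local fields are totally disconnected, and $\K$ is a local field of arbitrary characteristic. Lie groups over $\K$ are analytic and finite-dimensional. They need not be linear, and the simple groups of \cite{CMO} show how far from linear they can be. We call a matrix \emph{elliptic} if all of its eigenvalues in an algebraic closure have absolute value~$1$.

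\begin{defn}
A t.d.l.c.\ group is a \emph{SIN group} if it has arbitrarily small compact open normal subgroups. As in \cite{CRW}, it is \emph{regionally SIN} if each compactly generated open subgroup is a SIN group.
\end{defn}

Our first result characterizes the elementary Lie groups. We formulate it for closed subgroups, since these need not be Lie groups in positive characteristic.

\begin{thm}\label{thmA}
For a $\sigma$-compact closed subgroup $G$ of a Lie group $H$ over~$\K$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $G$ is elementary;
\item[\rm(b)] $G$ has an open normal subgroup $N$ such that $\Ad_H(g)$ is elliptic for all $g\in N$;
\item[\rm(c)] $G$ has an open normal subgroup which is regionally SIN;
\item[\rm(d)] $G\in\cE_3$.
\end{itemize}
\end{thm}

The resulting bound is optimal:

\begin{thm}\label{thmB}
Every elementary Lie group over $\K$ has construction rank at most~$3$. For every $\K$ and every $d\geq 1$, some compactly generated elementary Lie group over $\K$ of dimension $d$ has construction rank exactly~$3$. In characteristic~$0$, it can be chosen soluble.
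\end{thm}

Combining Theorem~\ref{thmA} with work of Caprace and Stulemeijer \cite{CS}, we get a quantitative version, in all characteristics, of Wesolek's structure theorem for $p$-adic Lie groups \cite[Corollary 1.5]{We2}. By a \emph{simple algebraic group} we mean the quotient of $\mathbf{S}(k)$ by its centre, where $\mathbf{S}$ is absolutely simple, simply connected and isotropic over a local field~$k$. Such a group is non-discrete, compactly generated and topologically simple.

\begin{cor}\label{corC}
Every $\sigma$-compact Lie group $G$ over $\K$ has closed normal subgroups $A_1\leq A_2$ such that $A_1$ and $G/A_2$ are in $\cE_3$, and $A_2/A_1$ is a finite direct product of simple algebraic groups. Moreover, $G$ is elementary if and only if $A_1=A_2$.
\end{cor}

Two further classes of t.d.l.c.\ groups are known to generalize the $p$-adic Lie groups. A group is \emph{locally of finite rank} if, for some $r\in\N$, it has a compact open subgroup all of whose closed subgroups are topologically $r$-generated \cite{We2}. It is \emph{locally linear over}~$\K$ if some compact open subgroup embeds continuously in some $\GL_n(\K)$, see \cite{CS}.

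\begin{thm}\label{thmD}
Let $G$ be an elementary group which is locally of finite rank, or locally linear over~$\K$.
\begin{itemize}
\item[\rm(a)] If $G$ is compactly generated, then $G$ has an open normal subgroup which is regionally SIN, and $\rk(G)\leq 3$.
\item[\rm(b)] In general, $\rk(G)\leq 4$.
\item[\rm(c)] The value $4$ is attained by a group which is locally of finite rank. If $\K$ has positive characteristic, it is also attained by a group which is locally linear over~$\K$.
\end{itemize}
\end{thm}

In characteristic $0$, locally linear groups are $p$-adic Lie groups, so the optimal bound for them is~$3$.

\begin{rem}
Wesolek's \emph{decomposition rank} is given by $\xi(\{1\})=1$ and otherwise by $\xi(G)=\sup_i\xi(\Res(O_i))+1$. Here $(O_i)$ is an ascending exhaustion of $G$ by compactly generated open subgroups, and $\Res(O_i)$ is the intersection of the open normal subgroups of $O_i$ (see \cite[Section 4]{We1}). Regionally SIN groups have $\xi\leq 2$. For the elementary groups in Theorems~\ref{thmA} and~\ref{thmD}, each $\Res(O_i)$ is a closed subgroup of a regionally SIN group. Hence \emph{all of these groups have decomposition rank at most~$3$}. The value $3$ is attained by $\K\rtimes\Z$, with $\Z$ acting through a uniformizer.
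\end{rem}

\begin{rem}
The implication (b)$\Rightarrow$(c) in Theorem~\ref{thmA} is essentially known. A compactly generated Lie group whose adjoint operators are all elliptic is a SIN group, by Gl\"ockner--Willis \cite{GW} and Parreau \cite{Par} over $\Q_p$, and by \cite[Theorem 11.2]{Gl2} in general; see also \cite[Lemma 4.7]{CGGL}. The new implication is (a)$\Rightarrow$(b), which is a special case of Proposition~\ref{propo2}. For Theorem~\ref{thmD}, we start from the structure theory of \cite{We2} and \cite{CS}. In the locally linear case, the main additional ingredient is Proposition~\ref{propo3}.
\end{rem}

\section{Terminology, notation and preliminary facts}
Write $\bO$ for the valuation ring of $\K$, and $\Omega$ for an algebraic closure of $\K$ with the extended absolute value. We put $[x,y]:=xyx^{-1}y^{-1}$.

\begin{numba}\label{facts}
The class of elementary groups is closed under extensions, closed subgroups and Hausdorff quotients, and it contains no non-discrete, compactly generated, topologically simple group \cite[Theorem 3.18 and Proposition 6.3]{We1}.

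Let $G$ be a compactly generated t.d.l.c.\ group. Its closed cocompact subgroups are compactly generated, and for each compact open subgroup $U$ there is a finite set $S$ with $G=\langle S\rangle U$ (see \cite[Section 2]{We1}). If $\Res(G)=\{1\}$, then $G$ is a SIN group \cite[Corollary 4.1]{CM}.
\end{numba}

The next two lemmas are standard; compare the SIN-core in \cite[Section~2]{We1}.

\begin{la}\label{finiteset}
A t.d.l.c.\ group is regionally SIN if and only if each finite subset normalizes arbitrarily small compact open subgroups. This property passes to closed subgroups. A second countable t.d.l.c.\ group with an open normal regionally SIN subgroup is in $\cE_3$.
\end{la}
\begin{proof}
The condition is clearly necessary, and is inherited by closed subgroups. Assume that it holds. Let $H$ be a compactly generated open subgroup and $U\leq H$ be compact and open. Write $H=\langle S\rangle U$ with $S$ finite. Then $\bigcap_{h\in H}hUh^{-1}$ contains every open subgroup of $U$ normalized by $S$, and so it is open. Finally, for second countable groups, SIN groups are in $\cE_1$, whence regionally SIN groups are in $\cE_2$. The last assertion follows.
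\end{proof}

Call a t.d.l.c.\ group \emph{regionally IN} if each compactly generated open subgroup has some compact open normal subgroup.

\begin{la}\label{cocompact}
Let $N$ be a closed cocompact normal subgroup of a t.d.l.c.\ group $G$. If $N$ is regionally SIN $($resp., regionally IN$)$, then so is $G$.
\end{la}
\begin{proof}
We may assume that $G$, and hence $N$, is compactly generated. Let $C$ be a compact open normal subgroup of $N$, and $U\supseteq C$ be a compact open subgroup of $G$. It suffices to find an open normal subgroup of $G$ inside $U$. The normalizer of $C$ is open and contains $N$, so $C$ has finitely many conjugates. Factoring out their intersection, we may assume that $N$ is discrete. Then $N$ is finitely generated, and hence is centralized by an open subgroup $U_1\leq U$. The intersection of the finitely many conjugates of $U_1$ is as required.
\end{proof}

\begin{defn}
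A \emph{local automorphism} of a pro-finite group $P$ is a topological isomorphism between two open subgroups. A finite set $S$ of local automorphisms is \emph{steady} if there are arbitrarily small open subgroups $W\leq P$ with $s(W)=W$ for all $s\in S$. This depends only on the germs at~$1$. We use the same word for group elements acting by conjugation.
\end{defn}

\begin{la}\label{extension}
Let $Q$ be a closed normal subgroup of a pro-finite group $P$. Let $S$ be a finite set of local automorphisms $s\colon D_s\to s(D_s)$ of $P$ with $s(Q\cap D_s)=Q\cap s(D_s)$. If $S$ is steady on $Q$ and on $P/Q$, then it is steady on~$P$.
\end{la}
\begin{proof}
We may assume that $S$ is closed under inverses. Let $\pi\colon P\to P/Q$ be the quotient map and $P_0\leq\bigcap_sD_s$ be an open subgroup. Choose in turn an $S$-invariant open subgroup $Q_1$ of $Q\cap P_0$, an open normal subgroup $P_1$ of $P$ with $P_1\leq P_0$ and $P_1\cap Q\leq Q_1$, an open subgroup $P_2\leq P_1$ with $s(P_2)\leq P_1$ for all $s\in S$, and an $S$-invariant open subgroup $Y\leq\pi(P_2)$. Since $P_1Q_1\cap Q=Q_1$, we have
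\[
W:=P_1Q_1\cap\pi^{-1}(Y)=(P_2\cap\pi^{-1}(Y))\,Q_1.
\]
Each $s\in S$ maps the right hand side into $P_1Q_1\cap\pi^{-1}(Y)$. So $W$ is an $S$-invariant open subgroup of $P_0$.
\end{proof}

The following facts go back to Bass \cite{Bas} and Parreau \cite{Par}.

\begin{la}\label{bass}
Let $\Gamma\leq\GL_n(\Omega)$ consist of elliptic matrices. If $\Gamma$ spans $M_n(\Omega)$ or is finitely generated, then $\Gamma$ is bounded.
\end{la}
\begin{proof}
If $\Gamma$ contains a basis $(\gamma_i)$ of $M_n(\Omega)$, then the functionals $x\mapsto\tr(x\gamma_i)$ form a basis of the dual space, and they are bounded by $1$ on $\Gamma$. If $\Gamma$ is finitely generated, put it in block triangular form with irreducible diagonal blocks. By Burnside's theorem and the first case, each diagonal block is bounded and so preserves an ultrametric norm. Rescale these norms so that all off-diagonal blocks of the elements of a finite symmetric generating set have operator norm $\leq1$. The maximum of the rescaled norms is $\Gamma$-invariant.
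\end{proof}

\begin{la}\label{liesteady}
Let $S$ be a finite set of analytic local automorphisms, with analytic inverses, of a compact Lie group $P$ over $\K$. If the tangent maps $L(s)$ at $1$ generate a group of elliptic operators, then $S$ is steady.
\end{la}
\begin{proof}
By Lemma~\ref{bass}, the $L(s)$ are isometries for some ultrametric norm on the Lie algebra $L(P)$. Identify an identity neighbourhood with a ball in $L(P)$, using a chart whose derivative at $1$ is the identity. For small $x\neq0$ and $s\in S\cup S^{-1}$, we have $\|s(x)-L(s)x\|<\|x\|$ and hence $\|s(x)\|=\|x\|$. So all small balls around $0$ are $S$-invariant, and so are the open subgroups they generate. These subgroups become arbitrarily small.
\end{proof}

\section{Structural results on linear actions}
This section contains three propositions. The first two concern a continuous homomorphism $\rho\colon G\to\GL_n(\Omega)$ on a t.d.l.c.\ group $G$. Given a closed subgroup $N\leq G$, the linear span of $\rho(W)$ is the same for all sufficiently small compact open subgroups $W$ of $N$, for reasons of dimension. We denote it by $A_N$. It is a unital subalgebra of $M_n(\Omega)$, and it is normalized by $\rho(G)$ if $N$ is normal. For $\Gamma\leq\GL_n(\Omega)$, we put
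\[
\Gamma^1:=(\Omega^\times\Gamma)\cap\SL_n(\Omega).
\]
Every element of $\Gamma$ is a scalar multiple of an element of the group $\Gamma^1$.

\begin{prop}\label{propo1}
If $G$ is elementary and $A_G=M_n(\Omega)$, then $\rho(G)^1$ is bounded.
\end{prop}

From this we shall deduce a statement about all representations.

\begin{prop}\label{propo2}
Let $G$ be elementary and $\rho\colon G\to\GL_n(\Omega)$ be a continuous homomorphism. Then $G$ has an open normal subgroup $N$ such that $\rho(g)$ is elliptic for all $g\in N$.
\end{prop}

The third proposition is needed only for locally linear groups, where there is no adjoint representation.

\begin{prop}\label{propo3}
Let $\K$ have characteristic $p>0$. Let $R$ be a closed normal subgroup of a compactly generated t.d.l.c.\ group $G$. Assume that some compact open subgroup of $R$ is soluble and embeds continuously in $\GL_n(\K)$. Then $R$ has an open subgroup which is normal in $G$ and regionally SIN.
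\end{prop}

\noindent
{\bf Proof of Proposition~\ref{propo1}.}
Let $\|x\|$ be the largest absolute value of an entry of the matrix $x$, and let $e_{ij}$ be the matrix units. For invertible $x$, set
\[
\kappa(x):=\|x\|\,\|x^{-1}\|=\max_{i,j}\|xe_{ij}x^{-1}\|.
\]
The function $\kappa$ is continuous, submultiplicative and unchanged by scalars. If $\det x=1$, then $\|x\|\leq\kappa(x)\leq\|x\|^n$. Hence $\Gamma^1$ is bounded if and only if $\kappa$ is bounded on $\Gamma$. We shall also use this observation:
\begin{itemize}
\item[$(*)$] A matrix whose conjugation orbit under some open subgroup of $G$ is finite is scalar.
\end{itemize}
Indeed, its stabilizer is open, so it commutes with $A_G=M_n(\Omega)$.

We argue by transfinite induction on $\rk(G)$, for all $n$ and $\rho$ at once. The assertion is clear if $G$ is compact. If $G$ is discrete, then $n=1$. If $\rk(G)>0$, there are three cases.

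\emph{Case} 1: \emph{$G$ is an ascending union of open subgroups $G_i$ of smaller rank.} As $A_{G_i}=A_G$, each $\rho(G_i)^1$ is a bounded group, and so consists of elliptic matrices. The union $\rho(G)^1$ is bounded by Lemma~\ref{bass}.

\emph{Case} 2: \emph{$G$ has an open normal subgroup $N$ of smaller rank.} Then $\rho(N)^1$ is bounded, spans $M_n(\Omega)$, and is normalized by $\rho(G)$. So each $e_{ij}$ has a bounded conjugation orbit under $\rho(G)$, and $\kappa$ is bounded on $\rho(G)$.

\emph{Case} 3: \emph{$G$ has a closed cocompact normal subgroup $N$ of smaller rank.} If $J$ is the Jacobson radical of $A_N$, then $J\Omega^n$ is a proper $\rho(G)$-invariant subspace, whence $J=0$. The finitely many central idempotents of $A_N$ are permuted by $G$, so they are scalar by $(*)$. Thus $A_N$ is simple, and we can write
\[
\Omega^n=\Omega^r\otimes\Omega^s,\qquad A_N=M_r(\Omega)\otimes1.
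\]
By the Skolem--Noether theorem, $\rho(g)=a(g)\otimes c(g)$ for each $g\in G$, with invertible matrices $a(g)$ and $c(g)$.

We claim that $c(g)$ is scalar for $g\in N$. Let $W$ be a compact open subgroup of $N$ with $\rho(W)\sub A_N$. There is an open subgroup $V\leq G$ such that $g^{-1}vgv^{-1}\in W$ for all $v\in V$. Then
\[
\rho(vgv^{-1})\in\rho(g)A_N=M_r(\Omega)\otimes c(g).
\]
So $c(v)c(g)c(v)^{-1}=\lambda_vc(g)$ for a scalar $\lambda_v$, and taking determinants gives $\lambda_v^s=1$. Hence $1\otimes c(g)$ has a finite $V$-orbit, and the claim follows from $(*)$.

Therefore $\rho|_N=\sigma\otimes1$ for a continuous homomorphism $\sigma\colon N\to\GL_r(\Omega)$ under which the image of each open subgroup spans $M_r(\Omega)$. By induction, $\kappa$ is bounded on $\sigma(N)$, and so on $\rho(N)$. Since $G=CN$ for a compact set $C$, it is bounded on $\rho(G)$.\Punkt

\noindent
{\bf Proof of Proposition~\ref{propo2}.}
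The subgroup $M:=\rho^{-1}(A_G^\times)$ is open and normal in $G$. The quotient of $A_G$ by its Jacobson radical is a product of matrix algebras. Let $\pi_i\colon A_G\to M_{n_i}(\Omega)$ be the projections, and put $\sigma_i:=\pi_i\circ\rho|_M$. The $\Omega$-algebra automorphisms of $A_G$ permute the functions $\det\circ\,\pi_i$. Hence
\[
N:=\{g\in M\colon |\det\sigma_i(g)|=1\mbox{ for all }i\}
\]
is normal in $G$. It is open, as it contains all compact subgroups of $M$.

Proposition~\ref{propo1} applies to each $\sigma_i$. So, for $g\in M$, all eigenvalues of $\sigma_i(g)$ have the same absolute value, which is $1$ if $g\in N$. If $\mu$ is an eigenvalue of $\rho(g)$, then $\rho(g)-\mu$ is not a unit of $A_G$, and thus is not a unit modulo the radical. So $\mu$ is an eigenvalue of some $\sigma_i(g)$.\Punkt

For Proposition~\ref{propo3}, we first construct a series which is respected by all local automorphisms.

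\begin{la}\label{series}
Let $\K$ have characteristic $p>0$. Every sufficiently small open subgroup $T$ of a compact soluble subgroup of $\GL_n(\K)$ is a pro-$p$ group having an element $u$ and a series $\{1\}=X_0\leq\cdots\leq X_m=T$ of closed normal subgroups such that:
\begin{itemize}
\item[\rm(a)] $\alpha(X_j\cap W)=X_j\cap\alpha(W)$ for each local automorphism $\alpha\colon W\to\alpha(W)$ of~$T$ and each $j$.
\item[\rm(b)] Each factor $X_j/X_{j-1}$ is either centralized by $T$, or it is an abelian group of exponent $p$ on which $T$ acts through an abelian quotient, and which is free of finite rank over $\F_p[[z]]$, with $z$ acting as $u-1$.
\end{itemize}
\end{la}
\begin{proof}
If $T$ is small, then it is pro-$p$ and its Zariski closure $\mathbf{T}\leq\GL_n(\Omega)$ is connected. After a finite extension of $\K$, we may assume that $T$ is upper triangular, by the Lie--Kolchin theorem. The linear group $\mathbf{T}$ has a largest nilpotent normal subgroup $\mathbf{F}$ \cite[Theorem 8.2]{Weh}, which is Zariski closed and contains all commutators. Each open subgroup $W\leq T$ is Zariski dense in $\mathbf{T}$. Taking closures, we see that $F(W):=W\cap\mathbf{F}$ is the largest nilpotent normal subgroup of $W$. If $T$ is small enough, then $F(T)$ is Zariski connected too, so each $F(W)$ is Zariski dense in it.

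Using left-normed commutators, define
\begin{align*}
Z_i(W)&:=\{x\in F(W)\colon [x,y_1,\ldots,y_i]=1\mbox{ for all }y_\nu\in F(W)\},\\
Z_{i,j}(W)&:=\{x\in Z_{i+1}(W)\colon x^{p^j}\in Z_i(W)\},\\
Z_{i,j,l}(W)&:=\{x\in Z_{i,j+1}(W)\colon [x,w_1,\ldots,w_l]\in Z_{i,j}(W)\mbox{ for all }w_\nu\in W\}.
\end{align*}
Thus the $Z_i(W)$ form the upper central series of $F(W)$. All of these are normal subgroups, Zariski closed in $W$ and defined in terms of the abstract group $W$. By Zariski density, each of them is the intersection of $W$ with the corresponding subgroup of $T$. Hence the subgroups $F$, $Z_i$, $Z_{i,j}$ and $Z_{i,j,l}$ obtained for $W=T$ have property~(a).

The quotient $T/F$ is abelian. Commutators in $T$ are unipotent, so their $p^n$-th powers are trivial, and $T$ centralizes $Z_{i+1}/Z_{i,n}$. It remains to treat $A:=Z_{i,j+1}/Z_{i,j}$. This is an abelian group killed by $p$, on which $T$ acts through $T/F$.

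Let $\chi_1,\ldots,\chi_n$ be the diagonal characters of $T$. As $T$ is Zariski irreducible, there is $u\in T$ with $\chi_a(u)\neq\chi_b(u)$ whenever $\chi_a\neq\chi_b$. The usual filtration of the triangular group gives a finite normal series of $T$ in which each factor is either central, or a compact subgroup of $\K$ on which $T$ acts by a character $\chi=\chi_a/\chi_b\neq1$. In the second case $0<|\chi(u)-1|<1$. Then $\K$ is finite over $\F_p(\!(\chi(u)-1)\!)$, so the factor is a finitely generated $\F_p[[z]]$-module.

Consequently, $A$ has a finite series of closed $T$-submodules whose factors have trivial $T$-action or are finitely generated over $\F_p[[z]]$. The torsion part of a factor of the second kind is finite, and the pro-$p$ group $T$ acts unipotently on it. After refining, we have a series, of length $l$ say, whose factors have trivial action or are free of finite rank. Its intersection with the torsion submodule $A_{\rm tor}$ has only factors with trivial action. So $A_{\rm tor}\sub Z_{i,j,l}/Z_{i,j}$, and equality holds because $z^l$ kills the right hand side. Thus $T$ centralizes the factors of $Z_{i,j}=Z_{i,j,0}\leq\cdots\leq Z_{i,j,l}$, and
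\[
Z_{i,j+1}/Z_{i,j,l}\cong A/A_{\rm tor}
\]
is a compact, torsion-free $\F_p[[z]]$-module of finite rank. Its reduction modulo $z$ is finite, so it is finitely generated by the topological Nakayama lemma, and hence free.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{propo3}.}
Choose a compact open subgroup $U\leq G$ such that $T:=U\cap R$ is as in Lemma~\ref{series}. By part (a) of that lemma, each $g\in G$ induces a local automorphism of each factor $B=X_j/X_{j-1}$.

\emph{Claim. There is an open subgroup $W\leq T$ such that each finite subset of $\bigcup_{g\in G}gWg^{-1}$ is steady on $B$.}

Granting the claim, choose $W$ which works for all factors. By Lemma~\ref{extension}, each finite subset of $\bigcup_g gWg^{-1}$ normalizes arbitrarily small open subgroups of $T$, and then so does the group it generates. By Lemma~\ref{finiteset}, the normal closure of $W$ in $G$ is regionally SIN, as required.

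If $T$ centralizes $B$, then all conjugates of elements of $T$ have trivial germ on $B$, and the claim holds. So let $B\neq0$ be free of finite rank over $\F_p[[z]]$. Put $k:=\F_p(\!(z)\!)$ and $V:=k\otimes_{\F_p[[z]]}B$. Let $\cR$ be the ring of germs at $0$ of continuous additive maps from open subgroups of $V$ to $V$. It contains $\End_k(V)$. Conjugation gives a homomorphism $\theta\colon G\to\cR^\times$, and $G$ acts on $\cR$ by $g\cdot a:=\theta(g)a\theta(g)^{-1}$. We shall find a $G$-invariant commutative subring of $\End_k(V)$ which contains some $\theta(W)$.

For open $W\leq T$, let $\Lambda(W)$ be the closed subring of $\End_k(V)$ generated by $\theta(W)$. Then $Q:=\Lambda(T)[z^{-1}]$ is a commutative $k$-subalgebra of $\End_k(V)$. For a subring $E$ of $Q$ and a power $q$ of $p$, write $E^{(q)}$ for the subring $\{a^q\colon a\in E\}$.

\emph{Step} 1: \emph{For each $g\in G$, we have $g^{\pm1}\cdot Q^{(q)}\sub Q$ for some power $q$ of $p$. If $g\in U$, we can take $q=1$.}
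Put $W:=T\cap g^{-1}Tg$. Conjugation by $g$ is an isomorphism from the open subgroup $(X_j\cap W)/(X_{j-1}\cap W)$ of $B$ onto its analogue for $gWg^{-1}$, and it intertwines the actions of $W$ and $gWg^{-1}$. Hence $g\cdot\Lambda(W)=\Lambda(gWg^{-1})\sub Q$. If $W$ contains all $q$-th powers of elements of $T$, then $\Lambda(T)^{(q)}\sub\Lambda(W)$. The element $g\cdot z^q$ of $Q$ is a unit of $\cR$, so it is an injective linear map, and thus a unit of $Q$. Therefore $g\cdot Q^{(q)}\sub Q$. The same argument applies to $g^{-1}$. If $g\in U$, then $W=T$.

\emph{Step} 2: \emph{Some $G$-invariant subring $E_*$ of $Q$ contains $k^{(q)}$ for large $q$.}
Fix a power $q_0\geq\dim_kV$ of $p$. Then $E:=Q^{(q_0)}$ is reduced and finite-dimensional over $k^{(q_0)}$. So it is a finite product of local fields $E_i=e_iE$, where the $e_i$ are its primitive idempotents. Put $d_i:=\dim_{E_i}e_iV$, and let $r_i$ be the largest power of $p$ dividing $d_i$.

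Let $g$ and $q$ be as in Step~1. Then $g^{\pm1}\cdot E^{(q)}\sub E$. All idempotents of $E$ lie in $E^{(q)}$, so $g$ permutes the $e_i$. If $g\cdot e_i=e_h$, then
\[
E_h^{(q^2)}\sub g\cdot E_i^{(q)}\sub E_h.
\]
Thus $E_h$ is purely inseparable over $g\cdot E_i^{(q)}$, of degree $q'$ say. Since $E_h^{(q')}$ is contained in this subfield and $[E_h:E_h^{(q')}]=q'$, we get
\[
g\cdot E_i^{(q)}=E_h^{(q')}.
\]
Now $\theta(g)$ is represented by an isomorphism between open subgroups of $V$, which restricts to one between open subgroups of $e_iV$ and $e_hV$. It conjugates the germ of a non-zero $a\in E_i^{(q)}$ to the germ of $g\cdot a$. These two maps therefore scale Haar measure by the same factor:
\[
|a|^{qd_i}=|g\cdot a|^{q'd_h},
\]
with the normalized absolute values of $E_i^{(q)}$ and $E_h^{(q')}$. A field isomorphism between local fields preserves the normalized absolute values. So $qd_i=q'd_h$, whence $qr_i=q'r_h$. For each power $r\geq qr_i$ of $p$, it follows that
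\[
g\cdot E_i^{(r/r_i)}=E_h^{(r/r_h)}.
\]
Thus $E_*:=\prod_iE_i^{(r/r_i)}$ is $g$-invariant once $r\geq q\max_ir_i$. As $G$ is generated by $U$ and finitely many further elements, $E_*$ is $G$-invariant for large $r$. It contains $k^{(q_0r)}$.

\emph{Step} 3: \emph{Proof of the claim.}
The rings $E_*[\theta(W)]\sub Q$, for open $W\leq T$, are finite-dimensional over $k^{(q_0r)}$. Choose $W$ so that $A:=E_*[\theta(W)]$ has least dimension. For $g\in G$ and $W_1:=W\cap g^{-1}Wg$, we obtain
\[
g\cdot A=g\cdot E_*[\theta(W_1)]=E_*[\theta(gW_1g^{-1})]=A.
\]
Hence $\theta(gWg^{-1})\sub Q$ for all $g\in G$. Let $S\sub\bigcup_g gWg^{-1}$ be finite. Then $\theta(\langle S\rangle)$ is a finitely generated abelian subgroup of $\GL_k(V)$. Each element of $S$ has a positive power in $T$, so a subgroup of finite index stabilizes $B$. The intersection $B_0$ of the finitely many translates of $B$ is therefore open and $S$-invariant, and so are the groups $z^\nu B_0$ for $\nu\in\N$.\Punkt

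\section{Proofs of the upper bounds}
{\bf Proof of Theorem~\ref{thmA}.}
Being metrizable and $\sigma$-compact, $G$ is second countable. For (a)$\Rightarrow$(b), apply Proposition~\ref{propo2} to $\Ad_H|_G$. Assume~(b). By Lemma~\ref{liesteady}, each finite subset of $N$ normalizes arbitrarily small compact open subgroups of $H$. Intersecting these with $N$, we get (c) from Lemma~\ref{finiteset}. The same lemma gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is trivial.\Punkt

This also proves the first assertion of Theorem~\ref{thmB}.\medskip

\noindent
{\bf Proof of Corollary~\ref{corC}.}
By \cite[Corollary 1.2]{CS}, a locally linear group $\bar G$ has closed normal subgroups $\bar A_1\leq\bar A_2$ such that $\bar A_1$ is elementary, $\bar A_2/\bar A_1$ is a finite direct product of simple algebraic groups, and $\bar G/\bar A_2$ has an abelian open subgroup. Apply this to $\bar G:=G/\ker\Ad_G$, and let $A_1$ and $A_2$ be the preimages in $G$. By Theorem~\ref{thmA}, $\ker\Ad_G$ is elementary. Hence so is $A_1$, and $A_1\in\cE_3$ by the same theorem. In $G/A_2$, the elements with open centralizer form an open normal subgroup. By Lemma~\ref{finiteset}, it is regionally SIN and $G/A_2\in\cE_3$. The last assertion follows from~\ref{facts}.\Punkt

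\noindent
{\bf Proof of Theorem~\ref{thmD}\,(a) and (b).}
Since $G$ is an ascending union of compactly generated open subgroups, (b) follows from (a). So let $G$ be compactly generated. By Lemma~\ref{finiteset}, we only have to find an open normal regionally SIN subgroup.

\emph{Case} 1: \emph{$G$ is locally of finite rank.}
We follow the reduction used in \cite{We2}. Let $U$ be a compact open subgroup of finite rank. By a result of Caprace, $G$ has a compact normal subgroup $C\leq U$ such that $G/C$ has an open pro-$\pi$ subgroup, for a finite set $\pi$ of primes. By a result of Melnikov, a pro-$\pi$ group of finite rank is virtually pro-nilpotent (see \cite[Section 2]{We2} for both). So $G/C$ has a compact open subgroup $P=\prod_{p\in\pi}P_p$, where $P_p$ is a pro-$p$ group of finite rank, and hence a $p$-adic Lie group \cite[Chapter 8]{DDMS}.

Each local automorphism of $P$ is a product of local automorphisms of the Sylow subgroups $P_p$, and these are automatically analytic. Taking tangent maps gives homomorphisms $\rho_p\colon G\to\GL(L(P_p))$. They are continuous, since on the preimage of $P$ they are given by $\Ad_{P_p}$. By Proposition~\ref{propo2}, $G$ has an open normal subgroup $N$ on which every $\rho_p$ takes elliptic values. A finite subset of $N$ is steady on $P$ by Lemma~\ref{liesteady}. It is also steady on $C$, because $C$ is topologically finitely generated and so has arbitrarily small open characteristic subgroups. By Lemmas~\ref{extension} and~\ref{finiteset}, $N$ is regionally SIN.

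\emph{Case} 2: \emph{$G$ is locally linear over $\K$.}
In characteristic $0$, $G$ is a $p$-adic Lie group and Theorem~\ref{thmA} applies. So let $\K$ have characteristic $p$. By \cite[Theorem 1.1]{CS}, $G$ has closed normal subgroups $R_0\leq G_1\leq G_0$ with the following properties:
\begin{itemize}
\item $G_0$ is open and of finite index in $G$;
\item $R_0$ has a soluble open subgroup, and $G_0/G_1$ has an abelian open subgroup;
\item $G_1/R_0$ is a finite direct product of closed normal subgroups $M_j$ of $G_0/R_0$, each of which is a simple algebraic group or a just infinite pro-finite group.
\end{itemize}
By \ref{facts}, all $M_j$ are pro-finite. A just infinite pro-finite group has only finitely many open subgroups of each index \cite{Rei}. So each $M_j$ has arbitrarily small open subgroups which are normal in $G_0/R_0$.

Let $R$ be the kernel of the conjugation action of $G_0$ on $G_1/R_0$. By the preceding, $G_0/R$ is residually discrete. It is compactly generated, and so it is a SIN group by \ref{facts}. Since $(R\cap G_1)/R_0$ is abelian, $R$ has a soluble open subgroup. Proposition~\ref{propo3} now provides an open subgroup $R_1\leq R$ which is normal in $G_0$ and regionally SIN.

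The quotient map $G_0/R_1\to G_0/R$ has discrete kernel. Hence finite subsets of $G_0/R_1$ normalize arbitrarily small compact open subgroups, and $G_0/R_1$ is a SIN group by Lemma~\ref{finiteset}. Let $N/R_1$ be a compact open normal subgroup of it. Then $N$ is regionally SIN by Lemma~\ref{cocompact}. The intersection of the finitely many $G$-conjugates of $N$ is the required subgroup.\Punkt

\begin{rem}
An elementary \emph{closed} subgroup $G$ of $\GL_n(\K)$ even satisfies $\rk(G)\leq2$. To see this, apply Proposition~\ref{propo2} to the inclusion map. Each compactly generated open subgroup $\langle S\rangle U$ of $N$ is bounded by Lemma~\ref{bass}, and hence compact. So $N\in\cE_1$.
\end{rem}

\section{Proofs of optimality}
All lower bounds come from one observation.

\begin{la}\label{obstruction}
Let $M\in\cE_2$, and assume that some element of $M$ normalizes no compact open subgroup. Then $M$ has an open normal subgroup $N$ with one of the following properties:
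\begin{itemize}
\item[\rm(i)] $N$ is an ascending union of compact open subgroups;
\item[\rm(ii)] $N$ has a compact open normal subgroup;
\item[\rm(iii)] $N$ has a discrete normal subgroup with pro-finite quotient.
\end{itemize}
\end{la}
\begin{proof}
By Definition~\ref{defrk}, each group in $\cE_1$ satisfies (i), (ii) or (iii). It is therefore regionally IN, using Lemma~\ref{cocompact} for (iii). By hypothesis, $M$ is not regionally IN. So $M$ is not an ascending union of open subgroups in $\cE_1$, and by Lemma~\ref{cocompact} it has no closed cocompact normal subgroup in $\cE_1$. Hence it has an open normal subgroup in $\cE_1$.
\end{proof}

Wreath products and local direct products are familiar ways of raising ranks (cf.\ \cite[Section 6]{We1}). We use a central extension of a wreath product.

\begin{numba}\label{construction}
Let $B$ be a second countable t.d.l.c.\ group with a compact open subgroup $U$. Let $D$ be the free abelian group on $B/U$, with the discrete topology and the standard inner product $\langle\cdot,\cdot\rangle$. Write $\delta$ for the basis element $U\in B/U$. Let $Z$ be either $\{0\}$ or $\Z_p$ for some prime $p$. Using the natural map $\Z\to Z$, make $H:=D\times D\times Z$ a topological group via
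\[
(a,b,z)(a',b',z'):=(a+a',\,b+b',\,z+z'+\langle a,b'\rangle).
\]
The group $B$ acts continuously on $H$, through its action on the two copies of $D$. Put $G(B,Z):=H\rtimes B$. This group has $Z\times U$ as a compact open subgroup, and it is elementary if $B$ is.

A \emph{contracting pair} $(V,\tau)$ in $B$ consists of a closed subgroup $V$, identified with the additive group of a local field, and an element $\tau$ normalizing $V$ and acting on it as a scalar of absolute value $<1$. For each such pair, fix $v\in V\setminus U$ and put $f:=(v-1)\delta\in D$.
\end{numba}

\begin{la}\label{lamps}
Let $(V,\tau)$ be a contracting pair in $B$. Assume that $V$ has characteristic $0$ or that $Z=\Z_p$. If a closed subgroup $M$ of $G(B,Z)$ contains $V$, $\tau$, $(f,0,0)$ and $(0,f,0)$, then $M\notin\cE_2$.
\end{la}
\begin{proof}
The element $\tau$ normalizes no compact open subgroup of $V$, and hence none of $M$. By Lemma~\ref{obstruction}, it suffices to exclude (i)--(iii) for each open normal subgroup $N$ of $M$.

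The $\langle v\rangle$-orbit of $\delta$ is finite and non-trivial, and $v$ acts semisimply on its rational span. Hence $h:=(v-1)f$ and $(v-1)h$ are non-zero. Since $N\cap V$ is open in $V$ and $\tau$-invariant, we have $V\sub N$. Taking commutators with $v$ and conjugating by powers of $\tau$, we find that
\[
a_i:=(\tau^ih,0,0)\in N\quad\mbox{and}\quad b_i:=(0,\tau^ih,0)\in N\quad\mbox{for all }i\in\Z.
\]
As $a_0$ generates an infinite discrete group, (i) fails.

A compact open normal subgroup of $N$ would contain $\tau^iv\tau^{-i}$ for large $i$. It would then contain $[\tau^iv\tau^{-i},a_i]=(\tau^i(v-1)h,0,0)$, which generates an infinite discrete group. So (ii) fails.

To exclude (iii), we show that the open normal subgroups $N_1$ of finite index in $N$ have non-discrete intersection. If $V$ has characteristic $0$, then it is divisible and lies in each $N_1$. Now let $Z=\Z_p$. For $i\neq0$ we have $\tau^iV\cap U=\emptyset$, because no element of $\tau^iV$ normalizes $U\cap V$. So the sets $\tau^iVU/U$, which support the elements $\tau^ih$, are pairwise disjoint. Thus
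\[
[a_i,b_j]=1\;\mbox{ for }i\neq j,\qquad [a_j,b_j]=(0,0,\langle h,h\rangle).
\]
There are $i\neq j$ with $a_iN_1=a_jN_1$, whence $(0,0,\langle h,h\rangle)\in N_1$. Consequently, each $N_1$ contains the non-discrete subgroup $\langle h,h\rangle\Z_p$ of $Z$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thmB}, completed.}
Let $t$ be a uniformizer of $\K$, and let $B_0:=\K\rtimes\langle\tau\rangle$, where $\tau$ acts as multiplication by $t$.

\emph{Case} 1: \emph{$\K$ has characteristic $0$.} Take $B:=B_0\times\bO^{d-1}$ and $U:=\bO^d$. Then $G(B,\{0\})=(D\times D)\rtimes B$ is a compactly generated, soluble, elementary Lie group of dimension $d$. It is not in $\cE_2$, by Lemma~\ref{lamps}.

\emph{Case} 2: \emph{$\K$ has characteristic $p$.} Put $C:=\F_pt^{-1}\leq\K$. Embed $C$ in a finitely generated simple group $\Sigma$ which has an element of infinite order (for instance, Thompson's group $V$). Form the amalgamated product
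\[
G_1:=B_0*_{C\times\bO}(\Sigma\times\bO).
\]
It is generated by $\Sigma$, $\bO$ and $\tau$, and conjugation by each of these generators is $\K$-linear on a $0$-neighbourhood in $\bO$. Hence $G_1$ is a Lie group with $\bO$ as an open subgroup \cite[Chapter III, \S1, no.\,9, Proposition 18]{Bou}. The group $G:=G_1\times\bO^{d-1}$ is compactly generated and has dimension $d$. It is elementary by Theorem~\ref{thmA}, since $\ker\Ad_G$ is open.

The element $\tau$ normalizes no compact open subgroup. Each $t^i$ lies in the infinite, discrete, simple subgroup $\Sigma_i:=\tau^{i+1}\Sigma\tau^{-i-1}$, and $t^i\to0$. So an open normal subgroup $N$ of $G$ contains $\Sigma_i$ for all large $i$, and the same holds for each open normal subgroup of $N$. This excludes (i) and (ii) of Lemma~\ref{obstruction}. A homomorphism from $N$ to a pro-finite group kills all the $\Sigma_i$ contained in $N$, so its kernel is non-discrete. This excludes (iii). Hence $G\notin\cE_2$.\Punkt

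\begin{la}\label{four}
Assume that the kernel of each continuous homomorphism from $B$ to a discrete or pro-finite group contains a contracting pair. Then $G(B,\Z_p)\notin\cE_3$.
\end{la}
\begin{proof}
Let $M$ be a closed normal subgroup of $G:=G(B,\Z_p)$ with $G/M\in\cE_0$. Then $M\cap B$ contains a contracting pair $(V,\tau)$. Being normal, $M$ also contains $[v,(\delta,0,0)]=(f,0,0)$ and likewise $(0,f,0)$. So $M\notin\cE_2$, by Lemma~\ref{lamps}.

If $G$ is an ascending union of open subgroups, fix any contracting pair $(V,\tau)$ in $B$. One of the subgroups contains $\tau$, $(f,0,0)$ and $(0,f,0)$. Being open and containing $\tau$, it contains $V$. Again, it is not in $\cE_2$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thmD}\,(c).}
We give two elementary groups $B$ which satisfy the hypothesis of Lemma~\ref{four}. We use that, for an infinite field $E$ and $n\geq2$, the group $\SL_n(E)$ is perfect and its proper normal subgroups are central. In particular, it has no non-trivial finite quotients.

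\emph{A group which is locally of finite rank.}
Choose distinct odd primes $\ell_1,\ell_2,\ldots$ and distinct primes $p_i\equiv1\pmod{\ell_i}$. Let $\zeta_i\in\Z_{p_i}$ be a primitive $\ell_i$-th root of unity. Give $\Gamma_i:=\SL_2(\Q(\zeta_i))$ the discrete topology, and put
\[
w_i:=\diag(\zeta_i,\zeta_i^{-1}),\qquad B_i:=\Q_{p_i}^2\rtimes\Gamma_i,\qquad U_i:=\Z_{p_i}^2\rtimes\langle w_i\rangle.
\]
Let $B$ be the ascending union of the elementary open subgroups $B_1\times\cdots\times B_i\times\prod_{j>i}U_j$. Its compact open subgroup $U:=\prod_iU_i$ has rank at most $3$, since $\prod_i\Z_{p_i}$ and $\prod_i\langle w_i\rangle$ are pro-cyclic. So $G(B,\Z_p)$ is elementary and locally of finite rank.

The kernel of a homomorphism from $B$ to a pro-finite group contains every $\Gamma_i$. An open normal subgroup contains some $w_i$, and hence $\Gamma_i$. A normal subgroup containing $\Gamma_i$ also contains $[\Gamma_i,\Q_{p_i}^2]=\Q_{p_i}^2$, and so it contains the contracting pair $(\Q_{p_i}\times\{0\},\diag(p_i,p_i^{-1}))$. By Lemma~\ref{four} and part~(b) of the theorem, $G(B,\Z_p)$ has construction rank~$4$.

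\emph{A locally linear group.}
Each local field of characteristic $p$ contains $k:=\F_p(\!(t)\!)$, so it suffices to treat this field. For $i\geq1$, the elements $1,t,\ldots,t^{p^i-1}$ form a basis of $k$ over $k_i:=\F_p(\!(t^{p^i})\!)$. Let $\Gamma_i$ be the group of $k_i$-linear automorphisms of $k$ which have determinant $1$ and map $\F_p(t)$ onto itself. Thus
\[
\Gamma_i\cong\SL_{p^i}(\F_p(t^{p^i})).
\]
We have $\Gamma_i\leq\Gamma_{i+1}$, since the determinant over $k_{i+1}$ is the norm of the determinant over $k_i$. Give $\Gamma:=\bigcup_i\Gamma_i$ the discrete topology.

Let $C\cong\Z_p$ be the closed subgroup of $k^\times$ generated by $1+t$. Multiplication by $1+t$ normalizes $\Gamma_i$, and the open subgroup $C^{p^i}\sub k_i$ of $C$ centralizes $\Gamma_i$. So $C$ acts continuously on $\Gamma$, and we can form
\[
B:=k\rtimes(\Gamma\rtimes C),\qquad U:=\F_p[[t]]\rtimes C.
\]
The group $B$ is elementary by \ref{facts}. Since $\Z_p\times U$ embeds in $\GL_3(k)$, the elementary group $G(B,\Z_p)$ is locally linear over $k$.

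The kernel of a homomorphism from $B$ to a pro-finite group contains every $\Gamma_i$. An open normal subgroup $N$ contains $c:=1+t^{p^{i-1}}\in C$ for some $i\geq1$. As a $k_i$-linear map, $c$ is not scalar, so it does not centralize $\Gamma_i$. If all commutators $[c,\gamma]$ with $\gamma\in\Gamma_i$ were central in $\Gamma_i$, then $\gamma\mapsto[c,\gamma]$ would be a non-trivial homomorphism from a perfect group to an abelian group. So $N\cap\Gamma_i$ is non-central, and $\Gamma_i\sub N$.

Finally, a normal subgroup of $B$ containing $\Gamma_i$ also contains $[\Gamma_i,k]=k$. So it contains the contracting pair $(k_i,\diag(t^{p^i},t^{-p^i},1,\ldots,1))$. By Lemma~\ref{four} and part~(b) of the theorem, $G(B,\Z_p)$ has construction rank~$4$.\Punkt

\end{document}
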